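# On what different synchronization measures measure: exact limits for long delay vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the values of the non-linear interdependences $S$, $H$, $\mathcal N$, $M$, $L$ and of two estimators of mutual information when the embedding dimension $m$ grows with the record length $N$. For $m\gg\log N$, and for a broad class of stochastic and chaotic signals, all of them depend on the coupling at leading order through one symmetric coefficient. This coefficient is built from cross-correlations and correlations of the power. The result gives conditions under which the measures must rank signals alike, identifies their asymmetries as properties of the single channels, and shows how mutual information can reverse a ranking. The scale $m\sim\log N$ is sharp, and we solve this critical case for bounded and for Gaussian signals. For the latter, $\mathcal N$ is an explicit weighted mean of the squared coherence. Finally, we show that all these measures can be negative for completely dependent chaotic signals, and we give a modification that is free of this defect.

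## 1 Introduction

When two systems are synchronized in the generalized sense, a return of one of them to an earlier state is accompanied by a return of the other [1]. Arnhold et al. [2] turned this idea into measures based on nearest neighbours of delay vectors. Quian Quiroga, Kraskov, Kreuz and Grassberger [3] compared such measures with cross-correlation, coherence and phase synchronization in three pairs of rat EEG signals. They found essentially the same ranking with all of them, and suggested that the non-linear ones might be more sensitive. The exception was mutual information, whose ranking changed with the radius and the embedding dimension. They also noticed that the asymmetry of one measure survived a time shift between the channels.

Later work improved the estimation of mutual information [4,5] and introduced the interdependences $M$ [6] and $L$ [7]. The latter is essentially the information imbalance [8]. Comparisons between the measures [9], and the identification of their biases [7], have rested mainly on model simulations and qualitative reasoning.

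Rigorous results on neighbour-based dependence measures mostly concern a fixed state space. They include consistency theorems [10,11], the logarithmic ceiling of the estimator of [5] obtained in [12], and its bias for nearly deterministic Gaussian channels [13]. In growing dimension, Zhu et al. [14] showed that distance covariance becomes a linear measure. That statistic averages over all pairs of points, whereas nearest neighbours lie in the extreme tail of the distribution of distances.

For a single signal, this tail is studied in the theory of approximate pattern matching [15], where the best match is known to follow an exponentially tilted law [16]. Chen [17] recently gave the distance and the norm of the nearest neighbour among independent isotropic Gaussian vectors of dimension proportional to $\log N$. We use the same tilting idea. To our knowledge, however, it has remained open what the synchronization measures converge to for two dependent signals, with overlapping delay vectors of growing dimension taken from one record.

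In this paper we address that question. For $m\gg\log N$ we find

$$H\simeq\mathcal N\simeq\varepsilon_x\,r,\qquad 1-S\simeq\varepsilon_x(1-r),\qquad M\to r,\qquad L\to\operatorname{sgn}r ,$$

where $r$ is symmetric in the two signals and $\varepsilon_x$ involves only one of them. For signals with equal statistics, the estimator of [5] behaves as $r\log N$, whatever the true mutual information. For $m$ proportional to $\log N$ the measures respond to further non-linear dependences, and we obtain their limits too.

Section 2 defines the measures and relates them to a generating function of the distances. Section 3 describes the signals and calculates this function. The results are stated and proved in section 4, and section 5 contains the conclusions.

## 2 Synchronization measures

### 2.1 Linear measures and phase synchronization

Let $w_t=(x_t,y_t)$ be a stationary pair of signals, each with zero mean and unit variance, and let $C_{xy}(t)=E\,x_0y_t$. Brackets $\langle\cdot\rangle$ denote the average over frequency. The spectral matrix $F$ has entries $f_x,f_y,f_{xy}$, with $\langle f_x\rangle=\langle f_y\rangle=1$. The coherence is $\Gamma=|f_{xy}|/\sqrt{f_xf_y}$.

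Phases $\phi_x,\phi_y$ are obtained with a filter $\hat\Psi$ that vanishes at negative frequencies. This covers both the Hilbert transform and analytic wavelets [3]. The phase synchronization index is $\gamma=|Ee^{i(\phi_x-\phi_y)}|$. For jointly Gaussian signals it is known [18] that

$$\gamma=\rho\int_0^{\pi/2}\frac{\cos^2u\;du}{\sqrt{1-\rho^2\sin^2u}},\qquad \rho=\frac{|\langle|\hat\Psi|^2f_{xy}\rangle|}{\sqrt{\langle|\hat\Psi|^2f_x\rangle\langle|\hat\Psi|^2f_y\rangle}}, \tag{1}$$

which increases with $\rho$.

We also define

$$c_{xy}=\sum_{t=-\infty}^{\infty}\Big[4\,C_{xy}(t)^2+\operatorname{Cov}(x_0^2,y_t^2)\Big],\qquad r=\frac{c_{xy}}{\sqrt{c_{xx}c_{yy}}}, \tag{2}$$

with $c_{xx}$ and $c_{yy}$ defined in the same way. The first part of $c_{xy}$ equals $4\langle f_xf_y\Gamma^2\rangle$. The second measures common slow fluctuations of the power. We write $\Sigma$ for the symmetric matrix with entries $c_{xx},c_{xy},c_{yy}$. It will arise as a limit of covariance matrices, so that $|r|\le1$. Note that $c_{xx},c_{yy}\ge4$.

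### 2.2 Non-linear interdependences

We form delay vectors $\mathbf x_n=(x_n,\dots,x_{n-m+1})$, $n=1,\dots,N$, and likewise $\mathbf y_n$. The squared Euclidean distances are $D_X(n,j)=|\mathbf x_n-\mathbf x_j|^2$ and $D_Y(n,j)$. Neighbours are sought in $J_n=\{j\le N:|j-n|>T\}$, where $T$ is the Theiler window [19]. Ties may be broken arbitrarily.

We need three averages of $D_X(n,j)$:

- $R_n(X)$, taken over all $j\in J_n$;
- $R_n^k(X)$, taken over the $k$ nearest neighbours of $\mathbf x_n$;
- $R^k_n(X|Y)$, taken over the time indices of the $k$ nearest neighbours of $\mathbf y_n$.

The interdependences $S(X|Y)$, $H(X|Y)$, $\mathcal N(X|Y)$ and $M(X|Y)$ [2,3,6] are, in this order, the averages over $n$ of

$$\frac{R^k_n(X)}{R^k_n(X|Y)},\qquad \log\frac{R_n(X)}{R^k_n(X|Y)},\qquad 1-\frac{R^k_n(X|Y)}{R_n(X)},\qquad \frac{R_n(X)-R^k_n(X|Y)}{R_n(X)-R^k_n(X)}. \tag{3}$$

The measure $L(X|Y)$ [7] is $M(X|Y)$ with each $D_X(n,j)$ replaced by its rank among $j\in J_n$. Its terms lie in $[-1,1]$.

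### 2.3 Mutual information

For a reference index $n$ and a radius $\delta$, let $n_x$ count the $j\in J_n$ with $D_X(n,j)<\delta^2$. Define $n_y$ likewise, and let $n_{xy}$ count those satisfying both conditions. With $\psi$ the digamma function, the correlation sum estimator of [3] is

$$MI_\delta=\log N+\frac1N\sum_n\big[\psi(n_{xy}+1)-\psi(n_x+1)-\psi(n_y+1)\big]. \tag{4}$$

The estimator of [5] takes for $\delta^2$ the $k$-th smallest value of $\max(D_X,D_Y)$, separately for each $n$:

$$MI_k=\psi(N)+\psi(k)-\frac1N\sum_n\big[\psi(n_x+1)+\psi(n_y+1)\big]. \tag{5}$$

Within each channel we use the Euclidean norm, so that all measures are built from the same distances. In [3], eq. (4) was evaluated with the maximum norm.

### 2.4 Relation between neighbours and the statistics of distances

Throughout, $N\to\infty$ and $m\to\infty$, with $T\ge2m$ and $m,k,T=N^{o(1)}$. We put $\ell=\log N$. Limits of random quantities are in probability, and $c$, $C$ denote positive constants that may change from line to line.

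A statement holds *for typical $n$* if its probability tends to one, uniformly in $n$. It holds *for all $n$* if the probability that it holds simultaneously for $n=1,\dots,N$ tends to one. If the terms of an average are bounded for all $n$ and converge to a constant for typical $n$, then the average converges to that constant. This follows from Markov's inequality for the fraction of exceptional $n$.

Let $Z_{nj}=(U_{nj},V_{nj})$, where for each $n$ the components are increasing affine functions of $D_X(n,j)$ and $D_Y(n,j)$. Let $\Lambda$ be a differentiable function on an open convex set containing the origin. We say that $Z$ *has generating function* $\Lambda$ if there are variables $\tilde Z_{nj}$ and $\sigma$-fields $\mathcal F_n$ with the following properties.

(a) $\max_{n,\,j\in J_n}|Z_{nj}-\tilde Z_{nj}|\to0$.

(b) Given $\mathcal F_n$, the $\tilde Z_{nj}$, $j\in J_n$, have a common law. They are independent along any set of indices at least $2m$ apart.

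(c) For each $\theta$ and for typical $n$,
$$\Lambda_n(\theta):=\ell^{-1}\log E\big[N^{\theta\cdot\tilde Z_{nj}}\,\big|\,\mathcal F_n\big]\to\Lambda(\theta).$$

Such a $\Lambda$ is convex, so its gradient is continuous. We write $\mathcal I(\theta)=\theta\cdot\nabla\Lambda(\theta)-\Lambda(\theta)$. The first two parts of the following lemma are the usual Gärtner–Ellis argument [20].

**Lemma 1.** *Fix $\theta$, a real number $\beta$, and $\eta>0$. For typical $n$:*

*(i) At most $N^{1+\Lambda(\theta)-\beta+\eta}$ indices $j\in J_n$ have $\theta\cdot Z_{nj}\ge\beta$.*

*(ii) If $\mathcal I(\theta)<1$, at least $N^{1-\mathcal I(\theta)-\eta}$ indices have $|Z_{nj}-\nabla\Lambda(\theta)|\le\eta$.*

*(iii) If $s$ is the smallest positive root of $\mathcal I(0,-s)=1$, then all $k$ nearest neighbours $j$ of $\mathbf y_n$ have $|Z_{nj}-\nabla\Lambda(0,-s)|\le\eta$.*

*If (c) holds for all $n$, then so does (ii), and so does (i) with its exponent increased by one.*

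*Proof.* By (a), and since $\eta$ is arbitrary, it suffices to prove (i) and (ii) for $\tilde Z$.

The conditional mean of the count in (i) is at most $N^{1+\Lambda_n(\theta)-\beta}$. Markov's inequality gives (i). With an extra factor $N$ in the threshold, the probabilities can be summed over $n$.

For (ii), weight the conditional law of $\tilde Z$ by $N^{\theta\cdot\tilde Z-\Lambda_n(\theta)}$. The tilted law has generating function $\Lambda_n(\theta+\cdot)-\Lambda_n(\theta)$. Apply Chernoff's inequality in the four coordinate directions. Since $\Lambda$ is differentiable, the tilted mass of the ball of any radius $\eta'$ around $\nabla\Lambda(\theta)$ tends to one. Its original probability is therefore at least $N^{-\mathcal I(\theta)-|\theta|\eta'-o(1)}$.

Now $J_n$ contains $N^{1-o(1)}$ indices at least $2m$ apart, and the count among these is binomial. For small $\eta'$ its mean is at least a positive power of $N$. It falls below half its mean with probability at most $\exp(-N^c)$, which can be summed over $n$. This gives (ii).

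For (iii), put $(u,v)=\nabla\Lambda(0,-s)$, so that $1+\Lambda(0,-s)+sv=0$. Apply (ii) at $(0,-s')$ with $s'$ slightly below $s$. For any $\eta'>0$, more than $k$ indices have $V\le v+\eta'$, and hence all $k$ neighbours do.

Next apply (i) with $\theta=(\pm t,-s)$ to the indices with $V\le v+\eta'$ and $\pm(U-u)\ge\epsilon$. Up to an arbitrarily small amount, the exponent is

$$1+\Lambda(\pm t,-s)\mp tu-t\epsilon+s(v+\eta')=-t\epsilon+s\eta'+o(t).$$

This is negative if first $t$ and then $\eta'$ are small, so there are no such indices. In the same way $\theta=(0,-s)$ excludes $V\le v-\epsilon$, for which the exponent is $-s\epsilon$. ∎

Part (i) with small $\theta$ shows that, for typical $n$, all but a vanishing fraction of the $Z_{nj}$ lie close to $\nabla\Lambda(0)$. The neighbours in (iii) thus have relative $X$-ranks tending to 0 if $u<\partial_1\Lambda(0)$, and to 1 if $u>\partial_1\Lambda(0)$. Consequently

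$$L(X|Y)\to\operatorname{sgn}\big[\partial_1\Lambda(0)-\partial_1\Lambda(0,-s)\big] \tag{6}$$

whenever the bracket is not zero.

## 3 Details of the signals

We consider signals $w_t=\Phi(\dots,\xi_{t-1},\xi_t,\xi_{t+1},\dots)$, where the $\xi_t$ are independent and identically distributed. Let $w^{(p)}_t=E[w_t\,|\,\xi_{t-p},\dots,\xi_{t+p}]$, and let $\|v\|_*=\inf\{a:Ee^{|v|^2/a^2}\le2\}$. We use three classes.

- **Regular signals:** $\|w_0\|_*<\infty$, and $\|w_0-w_0^{(p)}\|_*=O(p^{-K})$ for every $K$.
- **Bounded signals:** $\|w_0\|_\infty<\infty$, and $\sum_p\|w_0-w_0^{(p)}\|_\infty<\infty$.
- **Gaussian signals:** $w$ is Gaussian, and $F$ is infinitely differentiable and positive definite.

Gaussian signals are regular, as one sees by filtering white noise with $F^{1/2}$. Hölder observables of the doubling map are both regular and bounded, the $\xi_t$ being binary digits. Contracting non-linear autoregressions with additive Gaussian noise are regular. For regular signals the terms of (2) decay faster than any power, because $w_0^{(p)}$ and $w_t^{(p)}$ are independent for $|t|>2p$.

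### 3.1 Reduction to finite memory

Suppose each of $g_1,\dots,g_m$ depends only on $\xi_{t-p},\dots,\xi_{t+p}$, where $t$ is its index. Hölder's inequality over the residue classes modulo $2p+1$ gives

$$E\exp\Big(\frac{\sum_tg_t}{2p+1}\Big)\le\prod_t\big(Ee^{g_t}\big)^{1/(2p+1)}.$$

Two standard consequences are

$$\Pr\Big(\sum_t g_t>bm+(2p+1)u\Big)\le e^{-u}\qquad\text{if }Ee^{g_t}\le e^b, \tag{7}$$

$$\Pr\Big(\Big|\sum_t g_t\Big|>u\Big)\le2e^{-u^2/[2(2p+1)mb^2]}\qquad\text{if }Eg_t=0,\ |g_t|\le b. \tag{8}$$

Take a regular signal and assume $\ell=O(m)$. Put $\Delta^{(0)}=w^{(0)}$ and $\Delta^{(p)}=w^{(p)}-w^{(p-1)}$. Apply (7) to $g_t=|\Delta_t^{(p)}|^2/\|\Delta_0^{(p)}\|_*^2$ with $u=2\ell+p$, and sum over $n$ and $p$. With probability tending to one, every delay vector of every $\Delta^{(p)}$ has length at most $C(p+1)\|\Delta_0^{(p)}\|_*\sqrt m$.

Summing over $p$, all delay vectors of $w$ and of $w^{(q)}$ have length $O(\sqrt m)$, while those of $w-w^{(q)}$ have length $O(\sqrt m\,q^{-K})$. If $D^{(q)}$ denotes the squared distances formed from $w^{(q)}$, it follows for each channel and every $K$ that

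$$\max_{n,j}D(n,j)=O(m),\qquad \max_{n,j}|D(n,j)-D^{(q)}(n,j)|=O(mq^{-K}). \tag{9}$$

Let $\mathcal F_n$ be generated by $\xi_{n-m+1-q},\dots,\xi_{n+q}$. For $q\le m/2$, distances formed from $w^{(q)}$, or from a pointwise function of it, have property (b).

### 3.2 Distances for $m\gg\log N$

**Lemma 2.** *Let the signals be regular and $\lambda=\sqrt{\ell/m}\to0$. Then*

$$Z_{nj}=\frac{\big(D_X(n,j)-R_n(X),\ D_Y(n,j)-R_n(Y)\big)}{\sqrt{2m\ell}}$$

*has generating function $\Lambda(\theta)=\tfrac14\theta\cdot\Sigma\theta$ on $\mathbb R^2$, and (c) holds for all $n$. Moreover, $R_n(X)=m+|\mathbf x_n|^2+o(\sqrt{m\ell})$ for all $n$.*

*Proof.* Note that $\sqrt{m\ell}=m\lambda$. We choose $q=\lfloor\lambda^{-1/10}\rfloor$.

*Step 1: clipping.* Let $\tilde w$ be $w^{(q)}$ with each component clipped to $[-q,q]$, and let $\tilde D$ be the corresponding squared distances. Clipping changes a term $(a-b)^2$ by at most $4a^2\mathbf 1_{|a|>q}+4b^2\mathbf 1_{|b|>q}$.

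For $c=1/(2\|w_0\|_*^2)$, the variable $g_t=c|w_t^{(q)}|^2\mathbf 1_{|w^{(q)}_t|>q}$ satisfies $Ee^{g_t}\le1+2e^{-cq^2}$. By (7) with $u=2\ell$, clipping changes every squared distance by $O(me^{-cq^2}+q\ell)=o(m\lambda)$. Together with (9) for $K>10$, this gives $\max|D-\tilde D|=o(m\lambda)$. The same estimates apply to the squared lengths $|\mathbf x_n|^2$.

*Step 2: centring.* Let $\mu_n=E[\tilde D(n,j)|\mathcal F_n]$ for each channel. The variables $\tilde D(n,j)-\mu_n$ are bounded by $Cmq^2$. Given $\mathcal F_n$, they are independent within residue classes of $j$ modulo $2m$. As in (8), their average over $J_n$ exceeds one in modulus with probability at most $2\exp(-cN/m^3q^4)$.

Hence $R_n=\mu_n+o(m\lambda)$ for all $n$, and (a) holds with $\tilde Z=(\tilde D-\mu_n)/\sqrt{2m\ell}$. Since $\tilde w_0-w_0=O(q^{-K})$ in $L^4$, we have $E\tilde x_0=O(q^{-K})$ and $E\tilde x_0^2=1+O(q^{-K})$. Expanding the squares in $\mu_n$ gives the last assertion of the lemma.

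*Step 3: cumulants.* Given $\mathcal F_n$, we can write $\theta\cdot(\tilde D-\mu_n)=\sum_{i=0}^{m-1}\zeta_i$. The terms are centred and bounded by $Cq^2$, and groups of terms more than $2q$ apart are independent.

We use the following bound of Féray, Méliot and Nikeghbali [21]. If $m$ variables bounded by $b$ have a dependency graph of maximal degree less than $d$, then the $p$-th cumulant of their sum is at most $2^{p-1}p^{p-2}m\,d^{p-1}b^p$ in modulus.

Here $d=4q+1$ and $N^{\theta\cdot\tilde Z}=\exp(\lambda\sum_i\zeta_i/\sqrt2)$. As $\lambda q^3\to0$, the cumulant series converges. Its terms of order three and higher add up to $O(m\lambda^3q^8)=o(\ell)$. Thus, uniformly in the reference vector,

$$\Lambda_n(\theta)=\frac1{4m}\operatorname{Var}\Big(\sum_i\zeta_i\,\Big|\,\mathcal F_n\Big)+o(1).$$

*Step 4: the variance.* The variance equals $\sum_iv_i$, with $v_i=\sum_{|i'-i|\le2q}E[\zeta_i\zeta_{i'}|\mathcal F_n]$. Each $v_i$ is bounded by $Cq^5$ and depends on the $\xi_t$ within distance $3q$ of $n-i$. By (8), $\sum_iv_i$ deviates from its mean by $\eta m$ with probability at most $2\exp(-c\eta^2m/q^{11})$. Since $m/q^{11}\ge\ell\lambda^{-0.9}$, the sum of these probabilities over $n$ tends to zero.

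It remains to calculate the mean. Replacing $\tilde w$ by $w$ changes each $E\zeta_i\zeta_{i'}$ by $O(q^{-K})$. Up to the labelling of time, it turns the terms into

$$\theta_1(x_t^2-1-2x'_tx_t)+\theta_2(y_t^2-1-2y_t'y_t),$$

where primes denote an independent copy. Because the signals have zero mean,

$$E(x_0^2-1-2x_0'x_0)(y_t^2-1-2y'_ty_t)=\operatorname{Cov}(x_0^2,y_t^2)+4C_{xy}(t)^2,$$

and likewise for the diagonal terms. Summing over $|t|\le2q$ gives $m^{-1}E\sum_iv_i\to\theta\cdot\Sigma\theta$. ∎

### 3.3 Distances for $m$ proportional to $\log N$

In this case the quadratic form is replaced by a pressure $P(b)$, with $b=(b_1,b_2)$. For bounded signals we define

$$P(b)=\lim_{m\to\infty}\frac1m\,E'\log E\exp\big(b_1|\mathbf x-\mathbf x'|^2+b_2|\mathbf y-\mathbf y'|^2\big), \tag{10}$$

where $E$ and $E'$ average over two independent copies of the delay vectors. For Gaussian signals, with $B=\operatorname{diag}(b_1,b_2)$ and $b_1,b_2<1/(4\sup\|F\|)$, we put

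$$P(b)=\Big\langle-\tfrac12\log\det(1-2FB)+\operatorname{tr}BG\Big\rangle,\qquad G=(F^{-1}-2B)^{-1}. \tag{11}$$

**Lemma 3.** *Let the signals be bounded or Gaussian. Then $P$ exists and is differentiable, with $\nabla P(0)=(2,2)$. If $\ell/m\to\alpha\in(0,\infty)$, then $Z=(D_X,D_Y)/m$ has generating function $\Lambda(\theta)=P(\alpha\theta)/\alpha$.*

*Proof for bounded signals.* For an interval $I$, consider the vector $\sum_{t\in I}\big((x_t-x_t')^2,(y_t-y_t')^2\big)$. In both copies replace each $w_t$ by $w_t^{(p)}$, with $p$ the largest integer such that $[t-p,t+p]\subset I$. Call the result $\tilde D_I$. It depends only on the $\xi_t,\xi_t'$ with $t\in I$, and it differs from the original vector by at most a constant.

This gives (a) and (b), with $\mathcal F_n$ generated by the $\xi_t$ inside the reference window. It also gives, for adjacent intervals,

$$|\tilde D_{I\cup I'}-\tilde D_I-\tilde D_{I'}|\le C. \tag{12}$$

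Let $P_m(b)=E'\log E\exp(b\cdot\tilde D_{[1,m]})$. By (12), $P_m$ is additive in $m$ up to $C|b|$. So the limit (10) exists, and $|P_m-mP|\le C|b|$. Cutting a window into blocks of length $m_0$ expresses $\log E\exp(b\cdot\tilde D)$ as a sum of independent, identically distributed terms, up to $O(m/m_0+m_0)$. The law of large numbers, followed by $m_0\to\infty$, gives (c).

Differentiability expresses the absence of phase transitions in one dimension [22], and we prove it directly. Fix $\xi'$ and weight the law of $\xi_1,\dots,\xi_m$ by $\exp(b\cdot\tilde D_{[1,m]})$. By (12), at any cut the density is within a constant factor of a product density. Hence the tilted law is at least $c$ times the product of its left and right marginals, with $c\in(0,1)$ locally uniform in $b$.

Subtracting this product leaves $1-c$ times a law with the same marginals. By the Cauchy–Schwarz inequality, functions of the two sides therefore have correlation at most $1-c$.

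Let $\sigma_l$ be the largest standard deviation of a component of $\tilde D_I$ with $|I|=l$. We obtain $\sigma_{2l}\le\sqrt{4-2c}\,\sigma_l+C$. When $m$ is a power of two, it follows that $\sigma_m=O(m^{1-\kappa})$ for some $\kappa\in(0,\frac12)$. The Hessian of $P_m$ is an average of the covariance matrices just bounded, and so

$$0\le P(b+h)+P(b-h)-2P(b)\le C\big(|h|^2m^{1-2\kappa}+1/m\big).$$

For $m$ of order $|h|^{-1/(1-\kappa)}$, the right side is $o(|h|)$. A convex function with this property is differentiable. By convexity, $\nabla P(0)=\lim\nabla P_m(0)/m=(2,2)$.

*Proof for Gaussian signals.* Use $w^{(q)}$ with $q=\lfloor\sqrt m\rfloor$. Then (a) and (b) hold by section 3.1, and the spectral matrix $F_q$ of $w^{(q)}$ tends uniformly to $F$. Let $Q$ be the covariance matrix of the joint delay vector $\mathbf w\in\mathbb R^{2m}$, and let $B$ act on each time point. Gaussian integration gives

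$$\log E\,e^{(\mathbf w-\mathbf w')\cdot B(\mathbf w-\mathbf w')}=-\tfrac12\log\det(1-2QB)+\mathbf w'\cdot B(1-2QB)^{-1}\mathbf w'.$$

The eigenvalues of $Q$ and of $Q^{-1}-2B$ stay in a compact subset of $(0,\infty)$. The last term thus has variance $O(m)$, and its mean is $\operatorname{tr}B(Q^{-1}-2B)^{-1}$.

Now $Q$ differs by a matrix of rank $O(q)$ from the block circulant matrix with Fourier blocks $F_q(2\pi l/m)$, and the same is true of their inverses. Replacing one by the other changes the logarithmic determinant and the trace by $O(q)$. After division by $m$ we are left with Riemann sums for (11), which converge locally uniformly in $b$. This proves (c). Differentiation gives

$$\partial_iP=2\big\langle G_{ii}+(GBG)_{ii}\big\rangle, \tag{13}$$

and in particular $\nabla P(0)=(2,2)$. ∎

## 4 Synchronization in long delay vectors

### 4.1 Non-linear interdependences for $m\gg\log N$

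**Theorem 1.** *Let the signals be regular and $m/\log N\to\infty$. Put $\varepsilon_x=\sqrt{c_{xx}\log N/(2m)}$. Then*

$$\frac{H(X|Y)}{\varepsilon_x}\to r,\qquad\frac{\mathcal N(X|Y)}{\varepsilon_x}\to r,\qquad\frac{1-S(X|Y)}{\varepsilon_x}\to1-r,\qquad M(X|Y)\to r. \tag{14}$$

*If $r\ne0$, then also $L(X|Y)\to\operatorname{sgn}r$.*

*Proof.* By Lemma 2, $\mathcal I(0,-s)=s^2c_{yy}/4$. This equals one at $s=2/\sqrt{c_{yy}}$, where $\partial_1\Lambda=-r\sqrt{c_{xx}}$. Apply Lemma 1(iii) to each channel. For typical $n$,

$$R_n(X)-R_n^k(X|Y)=\sqrt{2m\ell c_{xx}}\,(r+o(1)),$$

$$R_n(X)-R^k_n(X)=\sqrt{2m\ell c_{xx}}\,(1+o(1)).$$

The variable $|\mathbf x_n|^2$ has mean $m$ and variance $O(m)$. Hence, for typical $n$,

$$R_n(X)=2m+o(\sqrt{m\ell}). \tag{15}$$

Inserting these values in (3) gives (14) term by term.

It remains to bound the terms for all $n$. Lemma 1(i), in the four coordinate directions and with large $\beta$, gives $\max|Z_{nj}|\le C$. Lemma 2 gives $R_n(X)\ge m/2$. This bounds the terms of the first three ratios in (14). Lemma 1(ii) at $\theta=(-1/\sqrt{c_{xx}},0)$ shows that the denominators of $M$ are all at least $\frac14\sqrt{2m\ell c_{xx}}$. Finally, the limit of $L$ is eq. (6). ∎

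Consider several pairs of signals with the same $c_{xx}$ and $c_{yy}$ and different $r$. With probability tending to one, $S$, $H$, $\mathcal N$ and $M$ put them in the same order, in both directions. This is a rigorous form of the agreement reported in [3]. When $c_{xx}$ varies between the pairs, the agreement can fail. Then $M$ orders them by $r$, $H$ and $\mathcal N$ by $r\sqrt{c_{xx}}$, and $S$ by $(r-1)\sqrt{c_{xx}}$.

The asymmetries are also determined. For $r\neq0,1$,

$$\frac{H(X|Y)}{H(Y|X)}\to\sqrt{\frac{c_{xx}}{c_{yy}}},\qquad\frac{1-S(X|Y)}{1-S(Y|X)}\to\sqrt{\frac{c_{xx}}{c_{yy}}},$$

while $M$ and $L$ become symmetric. These ratios involve only the single channels. The one for $S$ remains valid for independent signals, whereas the leading terms of $H$ and $\mathcal N$ then vanish. The same pattern was seen with time-shifted EEG channels in [3].

**Example 1.** Let $\vartheta_{t+1}=2\vartheta_t \bmod 2\pi$, with $\vartheta_t$ uniformly distributed. Put $x_t=\sqrt2\sin\vartheta_t$ and $y_t=\sqrt2\cos\vartheta_t$. Then $y_{t+1}=\sqrt2(1-x_t^2)$, so $y$ is completely determined by $x$.

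Both signals are white, and $C_{xy}\equiv0$. Moreover $y_t^2-1=1-x_t^2=\cos2\vartheta_t$ is white with variance $1/2$. Thus $c_{xx}=c_{yy}=9/2$, $c_{xy}=-1/2$ and $r=-1/9$.

In both directions, $H$ and $\mathcal N$ are negative with probability tending to one, and $M\to-1/9$. The measure $S$ falls below its value for independent signals. The rank measure $L$ tends to $-1$, its lowest possible value.

### 4.2 Non-linear interdependences for $m$ proportional to $\log N$

Define

$$\alpha_y(s)=-s\,\partial_2P(0,-s)-P(0,-s),\qquad\alpha_x(s)=-s\,\partial_1P(-s,0)-P(-s,0).$$

These functions are continuous and vanish at $s=0$. Let $s_y$ and $s_x$ be the smallest positive solutions of $\alpha_y(s)=\alpha$ and $\alpha_x(s)=\alpha$. Put

$$\nu(X|Y)=1-\tfrac12\partial_1P(0,-s_y),\qquad\nu(X)=1-\tfrac12\partial_1P(-s_x,0).$$

**Theorem 2.** *Let the signals be bounded or Gaussian, and let $\log N/m\to\alpha$ with $0<\alpha<\sup_s\alpha_y(s)$. Then $\mathcal N(X|Y)\to\nu(X|Y)$. If this limit is not zero, $L(X|Y)$ tends to its sign. If also $\alpha<\sup_s\alpha_x(s)$, then*

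$$S(X|Y)\to\frac{1-\nu(X)}{1-\nu(X|Y)}.$$

*For Gaussian signals, $H(X|Y)\to-\log[1-\nu(X|Y)]$.*

*Proof.* By Lemma 3, $\mathcal I(0,-s/\alpha)=\alpha_y(s)/\alpha$. Lemma 1(iii) then gives, for typical $n$,

$$R^k_n(X|Y)/m\to2-2\nu(X|Y).$$

If $\alpha<\sup\alpha_x$, it also gives $R_n^k(X)/m\to2-2\nu(X)$. This last limit is positive. Otherwise $P(-s,0)$, which is convex and non-increasing in $s$, would be constant for $s\ge s_x$, and we would have $\sup\alpha_x=\alpha$. Since $R^k_n(X|Y)\ge R_n^k(X)$, the first limit is then positive too.

The $D_X/m$ are uniformly bounded, and all but a vanishing fraction of them are close to 2. Hence $R_n(X)/m\to2$ for typical $n$. This gives the limits of the typical terms in (3), and (6) gives that of $L$.

The terms of $S$ lie in $[0,1]$. Those of $\mathcal N$ are bounded if $R_n(X)\ge cm$ for all $n$. For bounded signals, $R_n(X)/m$ is at least the smallest empirical variance of the sets $\{x_{j-i}:j\in J_n\}$, $0\le i<m$. Each set differs from the whole record in $N^{o(1)}$ places, so these variances tend uniformly to one by the ergodic theorem.

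For Gaussian signals, the covariance matrix of $\mathbf x_n-\mathbf x_j$ is at least $2\min f_x$ times the identity. Therefore

$$\Pr(D_X\le\eta m)\le e^{m/2}Ee^{-D_X/2\eta}\le\Big[\frac{e}{1+2\min f_x/\eta}\Big]^{m/2}\le N^{-3}$$

for small $\eta$. With (9), all $D_X/m$ lie in a compact subset of $(0,\infty)$. This bounds the terms of both $\mathcal N$ and $H$. ∎

**Example 2.** Let the $y_t$ be independent, with values $0,\sqrt2,-\sqrt2$ and probabilities $\frac12,\frac14,\frac14$. Let $x_t=y_t^2-1=\pm1$. Then $C_{xy}\equiv0$ and $x_t^2$ is constant, so $r=0$.

In (10) it suffices to take $m=1$, and the tilted law of $y$ given $y'$ carries the weight $e^{-s(y-y')^2}$. The function $\alpha_y$ is the mean relative entropy of this law with respect to the original one. It rises from 0 to the entropy $\frac32\log2$ of $y_t$. With $u=e^{-2s_y}$,

$$\nu(X|Y)=E[xx']=\frac12\left[\frac{1-u}{1+u}+\frac{1-2u+u^4}{1+2u+u^4}\right]=\frac{(1-u)(1-u^2)}{1+2u+u^4}>0.$$

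For every small $\alpha>0$, the ratio $\mathcal N/\varepsilon_x$ thus has a positive limit although $r=0$. The hypothesis $m/\log N\to\infty$ of Theorem 1 cannot be replaced by $m\ge C\log N$, however large $C$ is.

### 4.3 Gaussian signals: coherence and phase synchronization

**Theorem 3.** *For Gaussian signals Theorem 2 applies at every $\alpha\in(0,\infty)$, and*

$$\nu(X|Y)=\langle f_x\,\Gamma^2\,W_y\rangle,\qquad\nu(X)=\langle f_xW_x\rangle. \tag{16}$$

*Here $W_y=g(3-g)/2$ and $g=2s_yf_y/(1+2s_yf_y)$, where $s_y$ is the unique positive solution of*

$$\tfrac12\big\langle g^2-g-\log(1-g)\big\rangle=\alpha. \tag{17}$$

*The weight $W_x$ is defined in the same way from $f_x$.*

*Proof.* At $b=(0,-s)$, with $g=2sf_y/(1+2sf_y)$, we have

$$G_{11}=f_x(1-\Gamma^2g),\qquad|G_{12}|=|f_{xy}|(1-g),\qquad G_{22}=f_y(1-g).$$

Using $2sf_y(1-g)=g$ in (11) and (13), we get

$$P=\tfrac12\langle\log(1-g)-g\rangle,\qquad\partial_1P=2-\langle f_x\Gamma^2g(3-g)\rangle,\qquad\partial_2P=\langle f_y(1-g)(2-g)\rangle.$$

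Hence $\alpha_y(s)$ is the left side of (17). The derivative of $g^2-g-\log(1-g)$ is $2g+g/(1-g)>0$, so $\alpha_y$ increases strictly from 0 to infinity. The expression for $\partial_1P$ gives $\nu(X|Y)$. That for $\partial_2P$, with the channels exchanged, gives $\nu(X)$. ∎

For a single white signal, eq. (17) and $\nu(X)$ reduce to the nearest neighbour distance given in [17].

Equation (16) says that $\mathcal N$ is a mean of the squared coherence, with weights fixed by the power spectra and by $\alpha$. As $\alpha\to\infty$, $W_y$ tends to one. For weak coupling, $H$ and $\mathcal N$ are quadratic in $\Gamma$, just like the mutual information rate $-\frac12\langle\log(1-\Gamma^2)\rangle$. The first-order response to weak dependence attributed to $H$ in [3] does not occur here.

Now take two Gaussian pairs A and B with the same power spectra, with $\Gamma_B\ge\Gamma_A$ everywhere and $\Gamma_B\not\equiv\Gamma_A$. At every $\alpha$, the limits of $S$, $H$ and $\mathcal N$ rank B above A in both directions. If the cross-spectra are real and non-negative, the zero-lag cross-correlation does the same. By (1), so do the Hilbert phase index and every wavelet index whose pass band meets the set where $\Gamma_B>\Gamma_A$.

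The limits contain no information on the direction of coupling. To see this, suppose $\Gamma>0$ everywhere. By spectral factorization there is a smooth, strictly causal filter with squared gain $\Gamma^2f_y/f_x$. Let $y$ be this filter applied to $x$, plus independent Gaussian noise with spectrum $(1-\Gamma^2)f_y$. Then $x$ drives $y$ without feedback.

Exchanging the roles gives a system in which $y$ drives $x$, with the same $f_x$, $f_y$ and $\Gamma$. Every limit in Theorem 2 is identical for the two systems, even when $\nu(X|Y)\ne\nu(Y|X)$.

### 4.4 Mutual information

Let $c_*$ be the minimum of $a\cdot\Sigma a$ over $a_1,a_2\ge0$ with $a_1+a_2=1$. It is non-decreasing in $r$, and positive for $r>-1$.

**Theorem 4.** *Let the signals be regular, with $r>-1$, and let $m/\log N\to\infty$. For $\delta^2=2m-z\sqrt{2m\log N}$ with fixed $z>0$,*

$$\frac{MI_\delta}{\log N}\to\min\Big(\frac{z^2}{c_{xx}},1\Big)+\min\Big(\frac{z^2}{c_{yy}},1\Big)-\min\Big(\frac{z^2}{c_*},1\Big). \tag{18}$$

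*Furthermore,*

$$\frac{MI_k}{\log N}\to\frac{c_*}{c_{xx}}+\frac{c_*}{c_{yy}}-1, \tag{19}$$

*which equals $r$ when $c_{xx}=c_{yy}$.*

*Proof.* By (15), for typical $n$ the conditions $D_X<\delta^2$ and $D_Y<\delta^2$ read $U<-z+o(1)$ and $V<-z+o(1)$.

Let $a$ be a minimizer defining $c_*$. By optimality, both components of $\Sigma a$ are at least $c_*$. For $\theta=-2z'a/c_*$ we have $\Lambda(\theta)=\mathcal I(\theta)=z'^2/c_*$, and both components of $\nabla\Lambda(\theta)$ are at most $-z'$.

If $z^2<c_*$, Lemma 1(ii) with $z'$ slightly above $z$ bounds $n_{xy}$ from below. For any $z$, Lemma 1(i) with $z'$ slightly below $z$ and $\beta=2z'^2/c_*$ bounds it from above. Thus, for typical $n$,

$$\ell^{-1}\log(1+n_{xy})\to\max(1-z^2/c_*,0),$$

and $n_{xy}=0$ if $z^2>c_*$. The same argument with $a=(1,0)$ and $a=(0,1)$ treats $n_x$ and $n_y$, with $c_{xx}$ and $c_{yy}$ in place of $c_*$. Since $\psi(1+i)=\log(1+i)+O(1)$ and all terms are $O(\ell)$, eq. (18) follows.

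For $MI_k$, recall that $k=N^{o(1)}$. By the bounds on $n_{xy}$, the radius selected for typical $n$ corresponds to $z=\sqrt{c_*}+o(1)$. The counts $n_x,n_y$ are monotone in $z$, and their limiting exponents are continuous. As $c_*\le\min(c_{xx},c_{yy})$, we obtain (19). For $c_{xx}=c_{yy}$ one has $c_*=c_{xx}(1+r)/2$. ∎

The estimator $MI_k$ therefore follows the same coefficient as the interdependences, and its size is set by the length of the record. In Example 1 it behaves as $-\frac19\log N$, although the true mutual information is infinite.

The estimator $MI_\delta$ can reverse a ranking. Let A be an independent pair with $c_{xx}=c_{yy}=c_A$. Let B have $0<r<1$ and $c_{xx}=c_{yy}=c_B>c_A$. By (2), narrow spectral peaks and intermittent power both increase this constant.

For small $z$, the limit (18) is zero for A and $2rz^2/[c_B(1+r)]>0$ for B. At $z^2=c_A$, which corresponds to a smaller radius, it is one for A and less than one for B. As the radius decreases, the noise-like pair overtakes the synchronized one, even though its two channels are independent. A crossing of this kind, with the maximum norm, was found in [3] between normal EEG and spike discharges.

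### 4.5 An interdependence that responds to every dependence

The negative sign in Example 1 comes from the length of the candidate vector, which enters every distance to it. The value $r=0$ in Example 2 comes from the quadratic form of the distance. We can remove both effects by combining two known devices: summing a kernel over low-dimensional pieces [14], and centring the similarities [23].

Fix $d$, and let $X_t=(x_t,\dots,x_{t-d+1})$ and $\varphi(a,b)=1-e^{-|a-b|^2}$. Put

$$D^\varphi_X(n,j)=\sum_{i=0}^{m-1}\varphi(X_{n-i},X_{j-i}),\qquad D^\circ_X(n,j)=D_X^\varphi(n,j)-R_j^\varphi(X),$$

where $R^\varphi_j(X)$ is the average of $D_X^\varphi(j,l)$ over $l\in J_j$. Do the same for $y$, and let $M^\circ$ and $L^\circ$ be $M$ and $L$ calculated from $D^\circ$.

For independent normal vectors $\omega,\omega'\in\mathbb R^d$, with zero mean and covariance twice the identity, define

$$h_{xy}(t)=E_{\omega,\omega'}\Big|Ee^{i\omega\cdot X_0+i\omega'\cdot Y_t}-Ee^{i\omega\cdot X_0}\,Ee^{i\omega'\cdot Y_t}\Big|^2.$$

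This is the Hilbert–Schmidt independence criterion [24] at lag $t$. By the uniqueness of characteristic functions, it vanishes exactly when $X_0$ and $Y_t$ are independent.

**Theorem 5.** *Let the signals be regular and $m/\log N\to\infty$. Then*

$$M^\circ(X|Y)\to r^\circ=\frac{\sum_th_{xy}(t)}{\sqrt{\sum_th_{xx}(t)\,\sum_th_{yy}(t)}}\in[0,1].$$

*For independent signals $r^\circ=0$. For dependent signals and every sufficiently large $d$, we have $r^\circ>0$ and $L^\circ(X|Y)\to1$.*

*Proof.* We follow the proof of Lemma 2, with short vectors $\tilde X_t,\tilde Y_t$ built from $w^{(q)}$. This increases the range of dependence by the constant $d$.

As $\varphi$ is bounded, no clipping is needed. As it is Lipschitz, section 3.1 and the Cauchy–Schwarz inequality show that every $D^\varphi$ changes by $O(mq^{-K})=o(m\lambda)$. Step 2 gives, for all $j$,

$$R^\varphi_j(X)=\sum_i\bar\varphi(\tilde X_{j-i})+o(m\lambda),\qquad\bar\varphi(b)=E\varphi(\tilde X_0,b).$$

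Up to a uniform error $o(m\lambda)$, $D_X^\circ(n,j)$ is therefore the sum of the $m$ bounded terms $\varphi(\tilde X_{n-i},\tilde X_{j-i})-\bar\varphi(\tilde X_{j-i})$. The estimates in Steps 2–4 use only boundedness and finite range, so they apply to this sum. Only the limiting covariance changes.

After centring given the reference vector, and replacing $w^{(q)}$ by $w$, each term is the doubly centred kernel. Since $e^{-|a-b|^2}=E_\omega e^{i\omega\cdot(a-b)}$, this kernel equals

$$-E_\omega\big[A_\omega(X')\,\overline{A_\omega(X)}\,\big],\qquad A_\omega(a)=e^{i\omega\cdot a}-Ee^{i\omega\cdot X_0}.$$

Multiply it by the corresponding term for $Y$ at lag $t$, and average over the two independent copies. The result is $h_{xy}(t)$.

Thus the generating function is $\frac14\theta\cdot\Sigma^\circ\theta$, where $\Sigma^\circ$ has entries $\sum_th_{xx}$, $\sum_th_{xy}$ and $\sum_th_{yy}$. The sums converge by regularity. The diagonal entries are positive because the signals are not constant. The proof of Theorem 1 for $M$ and $L$ now applies unchanged.

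Finally, if the signals are dependent, then some finite segments of them are dependent. So $h_{xy}(0)>0$ for every sufficiently large $d$. ∎

In both examples $d=1$ suffices. In Example 1, the modification takes the limit of the rank measure from $-1$ to $+1$.

## 5 Conclusions

We obtained exact limits for neighbour-based synchronization measures calculated from long delay vectors in a single record. For $m\gg\log N$, five interdependences and two estimators of mutual information depend on the coupling at leading order only through the coefficient $r$ of eq. (2). Their agreement in this regime should therefore not be counted as independent confirmation, and their leading asymmetries should not be read as a direction of coupling.

Further non-linear dependences enter the leading order as soon as $m$ is proportional to $\log N$. For Gaussian signals the limits at this scale are weighted coherences. This gives explicit conditions under which interdependences, linear measures and phase synchronization must rank signals alike. We also showed that the standard measures can have the wrong sign under complete dependence, and that a centred kernel distance removes this failure for all regular signals.

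These are limit theorems, without error bounds at finite $N$. The EEG analysis of [3] has $\log N/m\approx0.7$, but with $m=10$ the comparison can only be qualitative. We have not treated the maximum norm, the fluctuations of the measures, or the range $\alpha\ge\sup\alpha_y$, which is relevant for very long noise-free chaotic records. In particular, our statements on directionality do not extend to that range.
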